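\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{From double waves to multiple waves for $(2+1)$-dimensional systems of hydrodynamic type: when the Haantjes test is sufficient for integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vanishing of the Haantjes tensor of all matrices $(kE+A)^{-1}(lE+B)$ is known to be necessary for the integrability of an $m$-component system
$$
{\bf u}_t+A({\bf u}){\bf u}_x+B({\bf u}){\bf u}_y=0 .
$$
We prove that, for $m\geq 3$ and an irreducible dispersion curve, it is also sufficient, unless the curve is rational of degree $3$, $4$ or $5$. Explicit examples show that sufficiency fails in degrees $3$ and $4$. The first of them is conservative and semi-Hamiltonian. Rational quintics remain undecided. We also show that fifteen matrices are enough to carry out the test, whatever the value of $m$.
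\end{abstract}

\section{Introduction}

A standard notion of integrability for quasilinear systems
\begin{equation}
{\bf u}_t+A({\bf u}){\bf u}_x+B({\bf u}){\bf u}_y=0
\label{sys}
\end{equation}
was proposed in \cite{FK1}, following the work of Gibbons and Tsarev \cite{GT} on the Benney equations. One looks for $n$-wave solutions ${\bf u}(R^1,\dots,R^n)$, where the phases obey a pair of commuting diagonal systems
\begin{equation}
R^i_t=\lambda^i({\bf R})R^i_x, \qquad R^i_y=\mu^i({\bf R})R^i_x .
\label{red}
\end{equation}
The system (\ref{sys}) is integrable if, for every $n$, such reductions depend on $n$ arbitrary functions of one variable (see Definition 2 below). Checking this directly involves second derivatives of $A$ and $B$, and calculations with triples of points on an algebraic curve.

A much simpler test was found by Ferapontov and Khusnutdinova \cite{FK3}. The Nijenhuis and Haantjes tensors of a matrix $V({\bf u})$ are
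$$
\begin{array}{c}
N_V(X,Y)=[VX,VY]-V[VX,Y]-V[X,VY]+V^2[X,Y],\\[1ex]
H_V(X,Y)=N_V(VX,VY)-VN_V(VX,Y)-VN_V(X,VY)+V^2N_V(X,Y).
\end{array}
$$
If the spectrum is simple, $H_V=0$ means that any two eigenvector fields span an integrable distribution \cite{Haantjes}. Let $E$ be the identity matrix, and put
$$
L(\xi)=\xi_0E+\xi_1A+\xi_2B .
$$
The equation $\det L(\xi)=0$ defines the {\it dispersion curve}, a plane projective curve of degree $m$. Throughout, $m\geq 3$, the matrices $A,B$ are analytic, and the curve has no multiple components. We work over $\mathbb C$, near a generic point ${\bf u}$.

\medskip
\noindent{\bf Definition 1} \cite{FK3} {\it The system (\ref{sys}) is diagonalizable if $H_V=0$ for all matrices $V=(kE+A)^{-1}(lE+B)$ with constant $k,l$.}

\begin{theorem} {\rm \cite{FK3}}
The system (\ref{sys}) is diagonalizable if and only if it has double waves ($n=2$) which depend on four functions of one variable, and whose characteristic speeds can be prescribed at any two points of the dispersion curve.
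\end{theorem}

Thus integrability implies diagonalizability. The converse is false in general: Example 2 of \cite{FK3}, whose dispersion curve is the union of a line and a conic, is diagonalizable but not integrable. For irreducible curves the converse has been verified in particular classes, by solving the Haantjes conditions and examining the outcome. This was done for three-component Hamiltonian systems in \cite{FMS}, and for four-component systems coming from second-order Lagrangians in \cite{XFP}. Related questions for hydrodynamic chains are raised in \cite{FM}. Geometric descriptions of double and triple waves can be found in \cite{Smith, Calderbank}. We are not aware of a general sufficiency theorem in the literature. Our main result is the following.

\begin{theorem}
Suppose that one of the following conditions holds:

\noindent (i) every irreducible component of the dispersion curve has degree at least six;

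\noindent (ii) the dispersion curve is irreducible and not rational.

\noindent Then the system (\ref{sys}) is integrable if and only if it is diagonalizable.
\end{theorem}

The curve may have arbitrary singularities, and no conservative, Hamiltonian or semi-Hamiltonian structure is assumed. Among irreducible curves, Theorem 2 leaves out only rational cubics, quartics and quintics. The first two exceptions are genuine.

\begin{theorem}
For $m=3$ and $m=4$ there exist diagonalizable non-integrable systems with an irreducible dispersion curve. For $m=3$ one can take the conservative semi-Hamiltonian system
\begin{equation}
\rho_t+(\rho v)_x=0,\qquad v_t+vv_x+h_x=0,\qquad h_t+(hv)_x=\rho\rho_y .
\label{ex1}
\end{equation}
\end{theorem}

Hence the sufficiency results of \cite{FMS, XFP}, which concern rational cubics and quartics, depend on the special form of the systems considered there. Finally, the two-parameter family in Definition 1 can be replaced by a finite set whose size does not depend on $m$.

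\begin{theorem}
Let $\xi^1,\dots,\xi^6$ be constant points of the projective plane, no three collinear and none on the dispersion curve. The system (\ref{sys}) is diagonalizable if and only if the fifteen matrices $L(\xi^a)^{-1}L(\xi^b)$, $a<b$, have zero Haantjes tensor.
\end{theorem}

Under the hypotheses of Theorem 2, integrability is therefore equivalent to the vanishing of fifteen tensors of first order in $A$ and $B$.

Theorems 3, 2 and 4 are proved in Sects. 2, 3 and 4, respectively. We first write down the equations of the reductions, in essentially the form used in \cite{OS}. From now until Sect. 4 we assume that the dispersion curve contains no lines.

\medskip
\noindent{\bf Double waves.} Near a generic ${\bf u}$, the normalizations of the dispersion curves form a holomorphic family of smooth compact curves $X_{\bf u}$. Let $p$ be a local coordinate on $X_{\bf u}$. We write $\xi(p)$ for the corresponding point of the plane and $r(p)\neq0$ for the null vector, $L(\xi(p))r(p)=0$. Both are holomorphic in $p$ and ${\bf u}$. A prime denotes $\partial_p$, and $\delta_q$ denotes the derivative in ${\bf u}$ along the vector $r(q)$.

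Null vectors at distinct points of one line are eigenvectors of a matrix pencil with distinct eigenvalues, so they are linearly independent. In particular, {\it on a component of degree $d$ the vectors $r(p)$ span at least $d$ dimensions.}

For a reduction (\ref{red}), the point $(\lambda^i:1:\mu^i)$ equals $\xi(p_i)$ for some $p_i({\bf R})$, and $\partial_i{\bf u}=w_ir(p_i)$, where $\partial_i=\partial/\partial R^i$. Tsarev's commutativity conditions \cite{Tsarev} say that $\partial_j\xi(p_i)$ lies in the span of $\xi(p_i)$ and $\xi(p_j)$. Define $f,a,b$ by
\begin{equation}
\delta_q\xi(p)+f(p,q)\,\xi'(p)=a(p,q)\,\xi(q)+b(p,q)\,\xi(p).
\label{ab}
\end{equation}
In particular,
\begin{equation}
f(p,q)=-\frac{\det(\xi(p),\delta_q\xi(p),\xi(q))}{\kappa(p,q)},\qquad
\kappa(p,q)=\det(\xi(p),\xi'(p),\xi(q)).
\label{f}
\end{equation}
Commutativity then reads $\partial_jp_i=f(p_i,p_j)w_j$. The condition $\partial_j\partial_i{\bf u}=\partial_i\partial_j{\bf u}$ requires the existence of a function $g$ such that
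\begin{equation}
\delta_qr(p)+f(p,q)r'(p)+g(p,q)r(p)=\delta_pr(q)+f(q,p)r'(q)+g(q,p)r(q).
\label{g}
\end{equation}
The next lemma is Theorem 1 in this notation.

\begin{lemma}
The system (\ref{sys}) is diagonalizable if and only if there is a function $g$ satisfying (\ref{g}).
\end{lemma}

\noindent{\bf Proof.} Fix a generic line, and let $p({\bf u}),q({\bf u})$ be two of its intersections with the curve. Then $r(p({\bf u}))$ and $r(q({\bf u}))$ are eigenvector fields of the corresponding matrix $V$. Since $\xi(p({\bf u}))$ stays on the line, (\ref{ab}) shows that the derivative of $p({\bf u})$ along $r(q)$ is $f(p,q)$. The commutator of the two fields is therefore, up to sign,
$$
\delta_qr(p)+f(p,q)r'(p)-\delta_pr(q)-f(q,p)r'(q).
$$
Equation (\ref{g}) states that it lies in their span. $\square$

\medskip
\noindent{\bf Multiple waves.} For a diagonalizable system, the reductions are governed by the Gibbons--Tsarev system
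\begin{equation}
\partial_i{\bf u}=w_ir(p_i),\qquad \partial_jp_i=f(p_i,p_j)w_j,\qquad \partial_jw_i=g(p_i,p_j)w_iw_j,\qquad i\neq j .
\label{GT}
\end{equation}
On the space with coordinates ${\bf u},p_i,w_i$ introduce the vector fields
$$
D_j=w_j\Big(\delta_{p_j}+\sum_{i\neq j}\big(f(p_i,p_j)\partial_{p_i}+g(p_i,p_j)w_i\partial_{w_i}\big)\Big).
$$
By (\ref{g}), $[D_k,D_j]{\bf u}=0$. For distinct $i,j,k$, define $F$ and $G$ by
$$
[D_k,D_j]p_i=F(p_i;p_j,p_k)w_jw_k,\qquad [D_k,D_j]w_i=G(p_i;p_j,p_k)w_iw_jw_k .
$$
Writing $f_1,f_2$ for the derivatives of $f$ in its first and second arguments, we have
\begin{equation}
F(p;q,s)=\delta_sf(p,q)+f(p,s)f_1(p,q)+f(q,s)f_2(p,q)+g(q,s)f(p,q)-(q\leftrightarrow s).
\label{F}
\end{equation}

\noindent{\bf Definition 2} {\it The system (\ref{sys}) is integrable if (\ref{g}) is solvable and (\ref{GT}) is in involution, that is, $F\equiv G\equiv0$.}

\medskip
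This is the usual definition \cite{FK1, OS}. When it holds, solutions of (\ref{GT}) depend on $2n$ functions of one variable, $n$ of which can be absorbed by reparametrizing the $R^i$.

\section{Examples}

The two examples below prove Theorem 3. In both we take $\xi_1=1$, so that $b=-a$ in (\ref{ab}).

\medskip
{\bf Example 1.} With $\rho=e^{-\tau}$ and ${\bf u}=(\tau,v,h)^t$, the system (\ref{ex1}) becomes
$$
\tau_t+v\tau_x=v_x,\qquad v_t+vv_x+h_x=0,\qquad h_t+vh_x+hv_x+e^{-2\tau}\tau_y=0 .
$$
Its dispersion curve and null vector are
$$
\xi(p)=\big(p-v,\ 1,\ e^{2\tau}(p^3-hp)\big),\qquad r(p)=(1,\ p,\ -p^2)^t .
$$
The curve is the graph of a cubic polynomial, hence an irreducible cubic. We claim that
$$
f=\frac{p^2+q^2-h}{q-p},\qquad a=\frac{p^2+pq-h}{(q-p)^2},\qquad g=\frac{2(p^2+q^2-h)}{(q-p)^2}.
$$
Here $\delta_q=\partial_\tau+q\partial_v-q^2\partial_h$. The two nontrivial components of (\ref{ab}) are $f-q=(q-p)a$ and
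$$
2(p^3-hp)+pq^2+(3p^2-h)f=\frac{(p^2+pq-h)(p^2+pq+q^2-h)}{q-p}.
$$
Both are identities. Next, $r$ does not depend on ${\bf u}$, the function $f$ is skew-symmetric, and $g$ is symmetric. So (\ref{g}) reduces to $2f=(q-p)g$, which holds. By Lemma 1 the system is diagonalizable.

Now evaluate (\ref{F}) at $h=0$ and $(p,q,s)=(0,1,2)$. One has
$$
f(0,1)=1,\quad f(0,2)=2,\quad f(1,2)=-f(2,1)=5,\quad g(1,2)=10,
$$
and $f_1=f_2=1$ at both $(0,1)$ and $(0,2)$. Keeping the order of terms in (\ref{F}),
$$
F=(4+2+5+10)-\Big(\frac12+1-5+20\Big)=\frac92 .
$$
Thus $F\not\equiv0$, and the system is not integrable.

The equations (\ref{ex1}) are three conservation laws with densities $\rho,v,h$. All their one-dimensional travelling wave reductions are therefore conservative as well as diagonalizable. By \cite{Sevennec} they are semi-Hamiltonian, so (\ref{ex1}) is semi-Hamiltonian in the sense of \cite{FK3}.

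\medskip
{\bf Example 2.} Let ${\bf u}=(\tau,v,h,k)^t$, and consider
$$
\begin{array}{l}
\tau_t+v\tau_x=v_x,\\[1ex]
v_t+vv_x=h_x+h\tau_x,\\[1ex]
h_t+vh_x+2hv_x=k_x+3k\tau_x,\\[1ex]
k_t+vk_x+3kv_x+hh_x+2h^2\tau_x=e^{-6\tau}\tau_y .
\end{array}
$$
In this case
$$
\xi(p)=\big(p-v,\ 1,\ e^{6\tau}(p^2+h)^2\big),\qquad r(p)=(1,\ p,\ p^2-h,\ p^3+hp-3k)^t,
$$
so the dispersion curve is an irreducible quartic. Set
$$
f=q+\frac{2(p^2+h)}{q-p},\qquad a=\frac{2(p^2+h)}{(q-p)^2},\qquad g=\frac{3p^2-2pq+3q^2+4h}{(q-p)^2}.
$$
The first component of (\ref{ab}) is $f-q=(q-p)a$. The third, divided by $2e^{6\tau}(p^2+h)$, is the identity
$$
3(p^2+h)+q^2-h+2pf=\frac{(p+q)(p^2+q^2+2h)}{q-p}.
$$
To check (\ref{g}), put $S_n=np^{n-1}f(p,q)-nq^{n-1}f(q,p)+(p^n-q^n)g$. Then
$$
S_1=0,\qquad S_2=q^2-p^2,\qquad S_3=(q-p)(3p^2+2pq+3q^2+2h).
$$
Equation (\ref{g}) takes the form
$$
\delta_pr(q)-\delta_qr(p)=(0,\ S_1,\ S_2,\ S_3+hS_1)^t .
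$$
It follows by substituting $\delta_qh=q^2-h$ and $\delta_qk=q^3+hq-3k$. So the system is diagonalizable.

At $h=0$ one has
$$
f(0,1)=1,\quad f(0,2)=2,\quad f(1,2)=4,\quad f(2,1)=-7,\quad g(1,2)=11,
$$
while $f_1(0,q)=0$ and $f_2(0,q)=1$. Therefore
$$
F(0;1,2)=(8+0+4+11)-(1+0-7+22)=7,
$$
and the system is not integrable.

\section{Proof of Theorem 2}

Integrability implies diagonalizability by Lemma 1. Conversely, assume that (\ref{g}) holds. We have to show that $F$ and $G$ vanish. Case (i) follows from the Jacobi identity. In case (ii) we view $F$ as a meromorphic vector field on $X_{\bf u}$ and compare its zeros with its poles.

\subsection{Components of degree at least six}

\begin{lemma}
With the sum taken over cyclic permutations of $p,q,s$,
\begin{equation}
\sum\big(F(p;q,s)\,r'(p)+G(p;q,s)\,r(p)\big)=0 .
\label{Jac}
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Apply the Jacobi identity for $D_i,D_j,D_k$ to ${\bf u}$. Since $[D_k,D_j]{\bf u}=0$, what remains is the cyclic sum of
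$$
[D_k,D_j]D_i{\bf u}=[D_k,D_j]\big(w_ir(p_i)\big)=w_iw_jw_k\big(F(p_i;p_j,p_k)r'(p_i)+G(p_i;p_j,p_k)r(p_i)\big).\quad\square
$$

Fix generic points $q,s$ on any components, and let $\Pi$ be the span of $r(q),r'(q),r(s),r'(s)$. Let $p$ run over a component of degree at least six. Since $\dim\Pi\leq4$, the vectors $r(p)$ span at least two dimensions modulo $\Pi$. Their direction modulo $\Pi$ is therefore not constant. Hence $r(p)$ and $r'(p)$ are independent modulo $\Pi$ for generic $p$. Reducing (\ref{Jac}) modulo $\Pi$ gives $F(p;q,s)=G(p;q,s)=0$. This proves case (i).

\subsection{Zeros and poles}

From now on the curve is irreducible, of geometric genus $\gamma\geq1$. It is enough to prove $F\equiv0$. Indeed, three generic null vectors are independent, so (\ref{Jac}) will then give $G\equiv0$.

\begin{lemma}
If $\xi(p),\xi(q),\xi(s)$ are three distinct points of a line transversal to the curve, then $F(p;q,s)=0$.
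\end{lemma}

\noindent{\bf Proof.} The function $\kappa$ is nonzero on each pair of these points, so $f,a,b,g$ are regular there. Applying (\ref{ab}) twice shows that
$$
[D_k,D_j]\,\xi(p_i)=w_jw_kF(p_i;p_j,p_k)\,\xi'(p_i)
$$
is a linear combination of $\xi(p_i),\xi(p_j),\xi(p_k)$. These three vectors lie in the two-dimensional subspace representing the line. By transversality, $\xi'(p_i)$ does not. $\square$

\medskip
Formula (\ref{f}) allows $f$ to have poles wherever $\kappa=0$. Diagonalizability removes all of them except one.

\begin{lemma}
The function $f(p,q)$ is holomorphic for $p\neq q$, and has at most a simple pole along $p=q$.
\end{lemma}

\noindent{\bf Proof.} At a generic point of the diagonal, $\kappa$ has a double zero and the numerator in (\ref{f}) vanishes. So the pole there is at most simple.

The tangents of the curve have no common point, so $\kappa(\cdot,q)\not\equiv0$ for every $q$. Any other component of the polar divisor would thus contain a point $(p_0,s)$ with $s$ generic and $p_0\neq s$. There are two possibilities:

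\smallskip
(a) $\xi(p_0)$ is a smooth point whose tangent passes through $\xi(s)$;

(b) $p_0$ is a cusp, that is, $\xi(p_0)\wedge\xi'(p_0)=0$.
\smallskip

\noindent There are only finitely many bitangents and cusps. So in both cases the tangent at $s$ misses $\xi(p_0)$, and $\kappa(s,p_0)\neq0$. In particular, $f(s,p)$ is holomorphic near $p=p_0$.

\medskip
{\it Case (a).} Differentiating $L(\xi)r=0$ gives $L(\xi)r'=-L(\xi')r$. Thus $r(p_0),r'(p_0)$ form a Jordan chain of the matrix pencil attached to the tangent line. The vector $r(s)$ is an eigenvector of the same pencil with a different eigenvalue, so the three vectors are independent. Taking the exterior product of (\ref{g}), for the pair $(p,s)$, with $r(p)\wedge r(s)$, we find that
$$
f(p,s)\ r'(p)\wedge r(p)\wedge r(s)
$$
is holomorphic. Hence so is $f(p,s)$.

\medskip
{\it Case (b).} Choose the coordinate $p$ so that the cusp is at $p=0$ for all nearby ${\bf u}$. Normalize one component of $\xi$ and one component of $r$ to $1$. Let $\mathcal O$ be the ring of germs at the cusp which are holomorphic functions of ${\bf u}$, $\xi(p)$ and $r(p)$. We first show that the meromorphic vector field
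$$
W=\delta_s+f(p,s)\,\partial_p
$$
preserves $\mathcal O$.

Write $\xi,r$ for the values at the cusp. Let $\Theta$ be the space of variations $(\dot\xi,\dot r)$ which respect the normalizations and satisfy $L(\dot\xi)r+L(\xi)\dot r=0$. Let $c$ be the corank of $L(\xi)$, and let $\nu$ be the multiplicity of the curve at $\xi$. Then $\dim\Theta=c-1+e$, where $e\leq2$ is the dimension of the space of those $\dot\xi$ for which $L(\dot\xi)r\in{\rm Im}\,L(\xi)$.

The expansion of $\det L(\xi+\dot\xi)$ has no terms of degree less than $c$. Its term of degree $c$ is proportional to the determinant of the map $\ker L(\xi)\to{\rm coker}\,L(\xi)$ induced by $L(\dot\xi)$. If $e=2$, this map always annihilates $r$. Thus $\nu\geq c$, and $\nu\geq c+1$ when $e=2$. In either case $\dim\Theta\leq\nu$. An irreducible curve of degree $m$ with a point of multiplicity $m-1$ is rational, so
$$
\dim\Theta\leq m-2 .
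$$
It follows that $r$ and the vectors $\dot r$ span a proper subspace of $\mathbb C^m$. This subspace does not contain $r(s)$, since $s$ is generic. Moreover, $\dot r=0$ implies $\dot\xi=0$, because otherwise $r$ would be a null vector along a whole line.

Take a basis $\varepsilon_0,\dots,\varepsilon_{m-2}$ of the linear forms annihilating $r(s)$, holomorphic in ${\bf u}$, with $\varepsilon_0(r)\neq0$. Put $\varphi_\alpha=\varepsilon_\alpha(r)/\varepsilon_0(r)$. By the previous paragraph, the differentials $d\varphi_\alpha$ have no common kernel on $\Theta$. Hence
$$
({\bf u},\xi,r)\mapsto({\bf u},\varphi,L(\xi)r)
$$
is an immersion at the point under consideration. Since $L(\xi(p))r(p)=0$, every element of $\mathcal O$ is a holomorphic function of ${\bf u}$ and the $\varphi_\alpha$.

Clearly $W{\bf u}=r(s)$ has components in $\mathcal O$. Applying $\varepsilon_\alpha$ to (\ref{g}) gives
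$$
\varepsilon_\alpha\big(Wr(p)\big)+g(p,s)\,\varepsilon_\alpha\big(r(p)\big)=\varepsilon_\alpha\big(\delta_pr(s)+f(s,p)r'(s)\big).
$$
The right-hand side belongs to $\mathcal O$, by (\ref{f}) and the inequality $\kappa(s,p_0)\neq0$. The terms containing $g(p,s)$ cancel when we differentiate the ratio $\varphi_\alpha$. So $W\varphi_\alpha\in\mathcal O$, and therefore $W\mathcal O\subset\mathcal O$.

The last step is an elementary case of Seidenberg's theorem on lifting derivations to the normalization \cite{Seidenberg}. Suppose that $f(p,s)$ has a pole of order $j\geq1$ along $p=0$. Since $X_{\bf u}$ is the normalization of the curve, $p$ is a quotient of two elements of $\mathcal O$. Their orders along $p=0$ differ by one, so one of them, say $\psi$, has order $N$ not divisible by $j+1$. Then $W^n\psi$ has order exactly $N-n(j+1)$ for every $n$. This is negative for large $n$, contradicting $W^n\psi\in\mathcal O$. $\square$

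\subsection{Curves of positive genus}

Fix generic $q$ and $s$. The commutator $[D_k,D_j]$ annihilates ${\bf u}$, so $F(p;q,s)\partial_p$ is a well-defined meromorphic vector field on $X_{\bf u}$. By (\ref{F}) and Lemma 4, it can have poles only at $q$ and $s$.

These poles are at most simple. Near $p=q$, a double pole could arise only from applying $D_k$ to the factor $1/(p_j-p_i)$ in $f(p_i,p_j)$. But
$$
D_k(p_j-p_i)=w_k\big(f(p_j,p_k)-f(p_i,p_k)\big)
$$
is divisible by $p_j-p_i$. The same argument applies at $p=s$.

By Lemma 3, the vector field vanishes at the other $m-2$ intersections of the curve with the line through $\xi(q)$ and $\xi(s)$. Let $\Lambda$ be the divisor class of a line section, and let $K$ be the canonical class. Then $F(\cdot\,;q,s)$ defines a holomorphic section of the line bundle of class
\begin{equation}
2q+2s-\Lambda-K,\qquad\mbox{whose degree is}\quad 6-2\gamma-m .
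\label{deg}
\end{equation}
This degree is negative, forcing $F\equiv0$, except when $\gamma=1$ and $m=3$ or $4$.

If $\gamma=1$ and $m=4$, the class $2q+2s-\Lambda$ has degree zero. It is nontrivial for generic $q,s$, so again $F\equiv0$.

There remains the smooth cubic. We use its group law, with a flex as the origin. The class (\ref{deg}) has degree one, so each of its sections vanishes at the point $2q+2s$. Together with Lemma 3, this shows that
\begin{equation}
F(p;q,s)=0\quad\mbox{if}\quad p+q+s=0\quad\mbox{or}\quad p=2q+2s .
\label{zeros}
\end{equation}

Now fix generic $p,s$, and let $q$ vary. Under a rescaling of $r(q)$, the quantity $F(p;q,s)$ scales in the same way. It is therefore a meromorphic section of the line bundle $\mathcal N$ whose sections include the components of $r$.

This bundle has degree three. Indeed, the adjugate of $L(\xi)$ is quadratic in $\xi$ and nowhere zero on the curve, and it is the product of the right and left null vectors. Their degrees thus add up to six. Each of them spans $\mathbb C^3$, so each has degree at least three by the Riemann--Roch theorem.

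For $q\neq s$, the vectors $r(q)$ and $r(s)$ are independent. By (\ref{g}) and Lemma 4, $g(q,s)$ and $g(s,q)$ are holomorphic there. So $F$ has at most a simple pole at $q=p$, and the only other possible pole is at $q=s$.

We show that there is no pole at $q=s$. The terms of (\ref{F}) which can be singular there are
$$
S[\phi]=f(q,s)\phi'(q)+g(q,s)\phi(q)-f(s,q)\phi'(s)-g(s,q)\phi(s),\qquad \phi=f(p,\cdot).
$$
Here $f$ has at most a simple pole. By (\ref{g}), $g$ has at most a double pole, because $r(q)\wedge r(s)$ has a simple zero. Hence $S[\phi]$ is regular whenever $\phi$ vanishes to third order at $s$. It is also regular when $\phi$ is a component of $r$, since (\ref{g}) gives $S[r]=\delta_qr(s)-\delta_sr(q)$. The vectors $r(s),r'(s),r''(s)$ are independent, so every holomorphic germ $\phi$ is a linear combination of germs of these two kinds. Thus $F$ is regular at $q=s$.

A nonzero section of $\mathcal N$ with at most one simple pole has at most four zeros. However, (\ref{zeros}) supplies five distinct zeros: the point $q=-p-s$ and the four solutions of $2q=p-2s$. Hence $F\equiv0$, and Theorem 2 is proved.

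\section{Proof of Theorem 4}

This argument needs no assumptions on the dispersion curve. For constants $\alpha,\beta$, the definitions give
$$
H_{\alpha V+\beta E}=\alpha^4H_V,\qquad N_{V^{-1}}(VX,VY)=V^{-2}N_V(X,Y).
$$
The second formula implies $H_{V^{-1}}(V^2X,V^2Y)=V^{-4}H_V(X,Y)$; see \cite{Bog} for identities of this type. The vanishing of $H_V$ is thus preserved by fractional linear transformations of $V$. For $V=L(\xi)^{-1}L(\eta)$, it depends only on the line through $\xi$ and $\eta$, as already noted in \cite{FK3}. Call this line {\it good} if $H_V=0$. Diagonalizability means that a generic line is good. By continuity this extends to all lines not contained in the curve, which proves necessity.

Let $\xi$ be a point off the curve. The lines through $\xi$ correspond to the matrices
$$
V=L(\xi)^{-1}L(t_1\eta^1+t_2\eta^2),
$$
where $\xi,\eta^1,\eta^2$ form a basis. These matrices are linear in $t_1,t_2$, so the components of $H_V$ are binary quartics in $t_1,t_2$. Consequently, if five distinct lines through $\xi$ are good, then all lines through $\xi$ are good.

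By hypothesis, five distinct good lines pass through each $\xi^a$. So every line through $\xi^a$ is good. A generic point $\eta$ is joined to $\xi^1,\dots,\xi^5$ by five distinct lines, all of which are now known to be good. Therefore every line through $\eta$ is good, and the system is diagonalizable. $\square$

\section{Concluding remarks}

For irreducible dispersion curves with $m\geq3$, the sufficiency of the Haantjes test now stands as follows.

\begin{center}
\begin{tabular}{l|cccc}
 & $m=3$ & $m=4$ & $m=5$ & $m\geq6$\\ \hline
non-rational curve & sufficient & sufficient & sufficient & sufficient\\
rational curve & not sufficient & not sufficient & open & sufficient
\end{tabular}
\end{center}

For rational quintics we have neither a proof nor a counterexample. The argument of Sect. 3.1 needs six dimensions, and the degree in (\ref{deg}) equals $1$, so neither method applies. For reducible curves, a large value of $m$ alone is not enough, since the direct sum of (\ref{ex1}) with a generic linear system is diagonalizable but not integrable. Reducible curves with a component of degree at most five are not covered by Theorem 2.

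\end{document}
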